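# On the Dimension of Emergent Organization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal states give a partially observed system a self-contained emergent dynamics, but the size of that dynamics and its relation to evolution operators have remained open. We determine both for almost every smooth expanding map of the $n$-torus, under any generating observation with thin boundaries. The statistical complexity dimension equals a Kaplan–Yorke dimension computed from the Koopman lattice, the set of nonnegative integer combinations of the Lyapunov exponents. For the exceptional maps the same expression is an upper bound. Typically, then, the emergent description merges no two pasts and has dimension at least $n$. Its dimension exceeds $n$ exactly when the largest exponent is more than twice the smallest, and it is unbounded already for $n=2$.

## I. Genesis

Take a point on a circle, double its angle repeatedly, and record which half it lands in. The record is a sequence of fair coin tosses. An observer who wants to forecast it has nothing to remember.

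Now bend the map slightly. The past begins to bias the future. For almost every bend, different pasts produce different biases, and the observer's optimal forecasts fill out a set of dimension one.

Repeat the experiment on the torus, bending $(x,y)\mapsto(2x,32y)$. The forecasts now form a set of dimension close to three. The coarse description has more degrees of freedom than the system it describes. What are they, and how do we count them?

## II. Narrative and Roadmap

Rupe and Crutchfield [1] formulate emergence with two Levels. Level A is a deterministic system and Level B is a noninvertible observation of it. Maximum Caliber assigns a forecast to each Level B history, and histories with equal forecasts form a causal state [2]. Their main conclusion is that causal states carry a Markov dynamics, closed at Level B and consistent with Level A. They propose measuring its organization by the statistical complexity or, when that diverges, by its dimension. They leave this dimension unevaluated and pose the connection to Koopman spectra as an open problem.

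Other work supplies parts of the picture. Forecasts from infinite pasts exist for every stationary process [3, 4]. For finite hidden Markov chains, Jurgens and Crutchfield bounded the statistical complexity dimension by a Kaplan–Yorke expression [5] and conjectured an exact version involving an ambiguity rate [6]. Wieck-Sosa and Shalizi obtained learning rates under the assumption that predictive states are finite dimensional [7].

Closest to our construction is the dual iterated function system of Bárány, Kolossváry, and Troscheit [8], which Käenmäki extended to conformal systems in higher dimensions [9]. Its points are derivatives of the functions $\Lambda$ used below. Those works, and that of Gao and Shen on analytic circle maps [10], study when such functions are distinct, and so anticipate part (c) of our theorem in those settings. We know of no earlier determination of the dimension of their distribution for a general class of smooth maps.

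Section III fixes the two Levels, and Section IV constructs the causal states. Section V identifies their update as an affine Koopman map and states the dimension theorem. Sections VI and VII prove its upper and lower bounds. Section VIII draws the consequences for emergence.

## III. Levels and Their Forecasts

Logarithms are natural. Constants $C$ may depend on the system and on fixed orders of differentiation, but never on the past or on the lengths $k,L,N$.

### A. Expanding Dynamics

Level A is a $C^\infty$ map $\Phi$ of $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ with $\|(D\Phi)^{-1}\|\le\theta<1$. It is $q$-to-one for some $q\ge2$. We also write $\Phi$ for its lift, a diffeomorphism of $\mathbb R^n$.

We use the following classical facts [11, 12]. The map preserves a mixing probability measure $\mu$ with positive Lipschitz density $\rho$. Its Lyapunov exponents $0<\lambda_1\le\dots\le\lambda_n$ sum to its entropy $h=\int\log|\det D\Phi|\,d\mu$.

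A *Level A past* is a sequence $\mathbf x=(x_0,x_1,\dots)$ with $\Phi(x_{j+1})=x_j$, so the index counts backward in time. Its stationary law $\hat\mu$ is ergodic for the shift $\sigma$ that deletes $x_0$. Given $x_0=x$, a backward orbit of length $L$ has conditional probability
$$
\hat\mu_x(x_1,\dots,x_L)=\frac{\rho(x_L)}{\rho(x)}\,W,\qquad W=|\det D\Phi^L(x_L)|^{-1}. \tag{1}
$$
By bounded distortion, $W$ varies along each inverse branch by a bounded factor as $x$ crosses a unit cube. Also, the sum of $W$ over all $q^L$ branches is at most $C$. These two bounds depend only on $\theta$ and the first two derivatives of $\Phi$.

### B. Observations

Level B is a Borel map $B:\mathbb T^n\to\mathbb A$ to a finite alphabet. Its level sets are *cells*. A *cylinder* is the set of initial states that produce a given word. Put $\delta=1/(2\sup\|D\Phi\|)$. We call $B$ *admissible* if:

1. $\Phi$ is one-to-one on each cell, and all cylinders of some length $m_0$ have diameter less than $\delta$.
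2. The $r$-neighborhood of the union $\partial$ of the cell boundaries has volume at most $Cr^\beta$, for some $\beta>0$.

Any sufficiently fine cubical grid is admissible. So is the usual partition of a circle map into its branches. No Markov property is required.

The Level B past is $b=(B(x_1),B(x_2),\dots)$, with law $\nu$. The future is $(B(x_0),B(\Phi x_0),\dots)$. We identify the causal state $S(b)$ with the conditional law of the future given $b$, and write $\pi$ for its distribution.

### C. Measuring Organization

For $0<\gamma\le1$, compare two forecasts by
$$
d_\gamma(S,S')=\sup_{m\ge1}\ \gamma^m\sum_{\mathsf w\in\mathbb A^m}|S(\mathsf w)-S'(\mathsf w)| .
$$
The choice $\gamma=1$ gives the variation norm. Every $\gamma<1$ gives the weak topology of Ref. [4]. Our results hold for all $\gamma$.

Let $\mathcal B(S,r)$ be a closed $d_\gamma$-ball. The *statistical complexity at resolution $r$* is
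$$
C_\mu(r)=-\int\log\pi(\mathcal B(S,r))\,d\pi(S).
$$
Any discrete memory that fixes the forecast to within $r/2$ has entropy at least $C_\mu(r)$. Indeed, each memory value has probability at most $\pi(\mathcal B(S,r))$ for every $S$ that it represents. The *statistical complexity dimension* [5] is $d_\mu=\lim_{r\to0}C_\mu(r)/\log(1/r)$, when the limit exists.

## IV. Causal States in Closed Form

### A. Inverse Branches

For $y\in\mathbb T^n$, let $g_y:\mathbb R^n\to\mathbb R^n$ be the inverse of $\zeta\mapsto\Phi(y+\zeta)-\Phi(y)$. It fixes $0$ and contracts by $\theta$. Along a past $\mathbf x$, set
$$
G_k=g_{x_k}\circ\dots\circ g_{x_1},\qquad
\Lambda_k(\xi)=\log\left|\frac{\det DG_k(\xi)}{\det DG_k(0)}\right| .
$$
Superscripts will indicate the past when needed.

For every $m\ge1$ we have $\|D^mG_k\|\le C\theta^k$. This follows by induction on $m$, since for $m\ge2$ the chain rule gives $\|D^mG_k\|\le\theta\|D^mG_{k-1}\|+C\theta^{2k}$.

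The increment $\Lambda_{k+1}-\Lambda_k$ is a uniformly smooth function, vanishing at $0$, composed with $G_k$. Hence $\Lambda_k$ converges to a limit $\Lambda$, with error $O(\theta^k)$ in every $C^m$ norm on bounded sets. In particular, all these functions obey uniform $C^m$ bounds. The chain rule gives
$$
\Lambda^{\mathbf x}=\Lambda_k^{\mathbf x}+\Lambda^{\sigma^k\mathbf x}\circ G_k^{\mathbf x}, \tag{2}
$$
and the same identity holds for finite truncations.

*Sliding* $\mathbf x$ by $\xi$ produces the past $(x_j+G_j\xi)_{j\ge0}$. It replaces $\Lambda(\zeta)$ by $\Lambda(\xi+\zeta)-\Lambda(\xi)$.

### B. Maximum Caliber

Suppose another orbit satisfies $B(y_j)=B(x_j)$ for $1\le j\le k$, where $k\ge m_0$. For $m_0\le j\le k$, the shortest displacement $\zeta_j$ from $x_j$ to $y_j$ has length less than $\delta$. For $j>m_0$, the vector $g_{x_j}^{-1}\zeta_j$ is a displacement from $x_{j-1}$ to $y_{j-1}$ of length less than $1/2$, so it equals $\zeta_{j-1}$. Therefore
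$$
y_j=x_j+G_j\xi\qquad(0\le j\le k) \tag{3}
$$
for a unique $\xi$ in $U=G_{m_0}^{-1}\{|\zeta|<\delta\}$.

The set $U$ lies in a ball of fixed radius $R_0$, so cylinders of length $k$ have diameter at most $R_0\theta^k$. The cylinder of the last $k$ symbols is $x_k+G_k(E_k)$, where
$$
E_k=\{\xi\in U: B(x_j+G_j\xi)=B(x_j),\ 1\le j\le k\}.
$$
Since $\Phi^k$ is one-to-one on this cylinder, $\xi\mapsto x_0+\xi$ is one-to-one on $E_k$.

Maximum Caliber [1] takes the uniform distribution on the cylinder and evolves it to the present. The resulting density is
$$
\eta_k(x_0+\xi)\propto e^{\Lambda_k(\xi)}\,\mathbf 1_{E_k}(\xi).
$$

**Proposition 1.** *There is a random time $\kappa$ with exponential tail such that, almost surely, $E_k$ equals a fixed neighborhood $E$ of $0$ for all $k\ge\kappa$. The conditional density of $x_0$ given $b$ is*
$$
\eta_b(x_0+\xi)\propto e^{\Lambda(\xi)}\,\mathbf 1_E(\xi), \tag{4}
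$$
*and $\eta_k/\eta_b=e^{O(\theta^k)}$ on their common support for $k\ge\kappa$. Moreover,*
$$
d_\gamma(S(b),S(b'))\le d_1(S(b),S(b'))=\|\eta_b-\eta_{b'}\|_{L^1}.
$$

*Proof.* Let $\kappa$ be the least $k\ge m_0$ such that $\operatorname{dist}(x_j,\partial)>R_0\theta^j$ for all $j>k$. Admissibility gives $\hat\mu(\kappa>k)\le C\theta^{\beta k}$. For $j>\kappa$ the $j$th constraint holds on all of $U$, so $E_k$ stabilizes. Almost surely no $x_j$ lies in $\partial$, so $E$ is a neighborhood of $0$.

The ratio bound follows from the convergence of $\Lambda_k$. Conditioning $\hat\mu$ on $k$ symbols gives $\eta_k$ up to a factor $e^{O(\theta^k)}$, because $\rho$ is Lipschitz and positive. Martingale convergence then identifies the limit as the conditional density. Finally, cylinders generate the Borel sets, which gives the last statement. ∎

Equation (4) is a version of the classical product formula for densities on unstable leaves [13]. Related convergence results for Bayesian filters appear in Ref. [14].

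Causal states are thus the densities $\eta_b$. Their dynamics is closed: symbol $i$ occurs with probability $\int_{B=i}\eta$, after which $\eta$ is replaced by the normalized Perron–Frobenius image of $\mathbf 1_{B=i}\,\eta$.

## V. Evolution Operators on Causal States

### A. The Koopman Lattice

Equation (2) shows that the update of $\Lambda$ is affine. Its linear part is the Koopman operator of an inverse branch. To find the contraction rates, fix an order $K$. Let $\mathcal J_K$ be the Euclidean space of polynomials on $\mathbb R^n$ of degree at most $K$ that vanish at $0$. Let $Jf$ be the *jet* of $f$, its degree-$K$ Taylor polynomial at $0$. Define
$$
A_kP=J(P\circ G_k),\qquad P\in\mathcal J_K,
$$
and let $\alpha_1(A_k)\ge\alpha_2(A_k)\ge\cdots$ be its singular values.

The *Koopman lattice* $\chi_1\le\chi_2\le\cdots$ lists, with multiplicity, the numbers
$$
m_1\lambda_1+\dots+m_n\lambda_n,\qquad \mathbf m\in\mathbb Z_{\ge0}^n\setminus\{0\}.
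$$
Such lattices are familiar as Koopman spectra near stable fixed points [15]. Write $\chi_i^K$ for the sublist with $m_1+\dots+m_n\le K$.

**Lemma 2.** *For almost every past, $k^{-1}\log\alpha_i(A_k)\to-\chi_i^K$.*

*Proof.* The transposes of the $A_k$ form a bounded cocycle over $\sigma$, with bounded inverse. It is block triangular with respect to degree. The Lyapunov spectrum of such a cocycle is the union of the spectra of its diagonal blocks [16].

The block of degree $m$ is the $m$th symmetric power of $DG_k(0)=D\Phi^k(x_k)^{-1}$. Up to constants, its singular values are the $m$-fold products of those of $DG_k(0)$, whose exponents are $-\lambda_i$. ∎

Let $\ell$ be the largest integer with $\chi_1+\dots+\chi_\ell\le h$. The Kaplan–Yorke dimension [17] of the lattice is
$$
\boxed{\,D=\ell+\frac{h-\chi_1-\dots-\chi_\ell}{\chi_{\ell+1}}\,} \tag{5}
$$
Equivalently, with $u_+=\max(u,0)$,
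$$
D=\min_{\tau>0}F(\tau),\qquad F(\tau)=h\tau+\sum_i(1-\tau\chi_i)_+ . \tag{6}
$$
To see this, note that $F(\tau_*)=D$ at $\tau_*=1/\chi_{\ell+1}$. Since $0\le D-\ell<1$, for every $\tau\ge0$ we also have
$$
h\tau+\sum_{i\le\ell+1}(1-\tau\chi_i)_+\ \ge\ h\tau+\sum_{i\le\ell}(1-\tau\chi_i)+(D-\ell)(1-\tau\chi_{\ell+1})=D. \tag{7}
$$

### B. Typical Dynamics

No formula like (5) can hold for every map. An affine map has $\Lambda\equiv0$. Its causal state is then fixed by the last $\kappa$ symbols, so its statistical complexity is finite and $d_\mu=0$.

We define "almost every" by a cube of random perturbations, in the spirit of Kaloshin and Hunt [18]. Fix a smooth function $\psi$ that equals $1$ on $[-1,1]^n$ and is supported in $[-2,2]^n$. Put
$$
v_t(x)=a\sum_{p\ge3}2^{-p^2}\sum_{c\in2^{-p}\mathbb Z^n}\psi\big(2^p(x-c)\big)\,P_{p,c}(x-c).
$$
Each *block* $P_{p,c}$ is a polynomial vector field of degree at most $p$, depending only on $p$ and on $c$ modulo $\mathbb Z^n$. All coefficients are independent and uniform on $[-1,1]$, and $t$ denotes their collection.

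Level $p$ has $C^m$ norm at most $C\,a\,2^{mp-p^2}$, so $v_t$ is smooth with bounds uniform in $t$. Set
$$
u_t=\mathrm{id}+v_t,\qquad \Phi_t=\Phi\circ u_t^{-1}.
$$
Take $a>0$ small enough that $\|Dv_t\|\le1/2$ and all $\Phi_t$ are expanding with a common $\theta<1$. By decreasing $a$, the whole family fits in any prescribed $C^\infty$ neighborhood of $\Phi$.

### C. The Dimension Law

**Theorem.** *Let $\Phi$ be a smooth expanding map of $\mathbb T^n$.*

*(a) For every admissible $B$, every $\gamma$, and $\pi$-almost every $S$,*
$$
\limsup_{r\to0}\frac{\log\pi(\mathcal B(S,r))}{\log r}\le D,\qquad
\limsup_{r\to0}\frac{C_\mu(r)}{\log(1/r)}\le D .
$$

*For almost every $t$, the following hold for $\Phi_t$, simultaneously for all its admissible observations and all $\gamma$. Here $D$ is computed from the exponents of $\Phi_t$.*

*(b) Both limits exist and equal $D$. Thus $\pi$ is exact dimensional and $d_\mu=D$.*

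*(c) Outside a null set, distinct Level B pasts have distinct causal states.*

## VI. Memory That Suffices

We prove (a) by storing a word of length about $\tau_*\log(1/r)$, together with those Taylor coefficients that the word has not yet contracted below $r$. Covering by singular values follows Falconer [19]. It suffices to treat $\gamma=1$.

### A. Covering Typical Pasts

Fix $\epsilon>0$ and choose $K$ with $\theta^{\epsilon(K+1)}\le e^{-1}$. Put $r=e^{-N}$. By Egorov's theorem, the convergence in Lemma 2 is uniform on some set $\Gamma$ of positive measure. Call $\mathbf x$ *$N$-typical* if:

1. $\kappa\le\epsilon N$.
2. $\sigma^{k_1}\mathbf x\in\Gamma$ for some $k_1\in[\epsilon N,2\epsilon N]$. We take the least such $k_1$.
3. Its last $k_2=k_1+\lceil\tau_*N\rceil$ symbols form a word of probability at least $e^{-(h+\epsilon)k_2}$.

By the ergodic and Shannon–McMillan–Breiman theorems, almost every past is $N$-typical for all large $N$. Group the typical pasts by $k_1$ and by their word of length $k_2$. There are at most $e^{(h\tau_*+O(\epsilon))N}$ groups, with the $O(\epsilon)$ term independent of $K$.

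Pick a reference past $\mathbf x$ in a group. By (3), any other member $\mathbf y$ can be slid to a past $\mathbf y'$ that agrees with $\mathbf x$ up to index $k_2$. Both causal states are supported on the image under $\Phi^{k_1}$ of the same cylinder. By (2) and (4), the density for $\mathbf y$ at $x_0+\xi$ is proportional to
$$
\exp\big[\Lambda^{\mathbf x}_{k_1}(\xi)+H(G_{k_1}^{\mathbf x}\xi)\big]\,\mathbf 1_{E^{\mathbf x}}(\xi),\qquad H=\Lambda^{\sigma^{k_1}\mathbf y'} .
$$
Only $H$ varies within the group.

Apply (2) again. The jet $JH$ lies in a fixed translate of the image of a bounded ball under $A'=A^{\sigma^{k_1}\mathbf x}_{k_2-k_1}$. Since $\sigma^{k_1}\mathbf x\in\Gamma$, this image can be covered by at most
$$
C\prod_i\max\{1,\alpha_i(A')/r\}\le\exp\Big[N\sum_i(1-\tau_*\chi_i)_++o(N)\Big]
$$
sets of diameter $r$.

On $E^{\mathbf x}$ we have $|G_{k_1}\xi|\le R_0\theta^{\epsilon N}$, so the Taylor remainder of $H$ is $O(r)$. Jets within distance $r$ therefore give densities with ratio $e^{O(r)}$. By (6), the typical pasts split into at most $e^{(D+O(\epsilon))N}$ classes, each with causal states of diameter at most $Cr$.

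### B. From Covers to Dimensions

Choose the $O(\epsilon)$ term below larger by $\epsilon$ than the one just obtained. The classes of probability less than $e^{-(D+O(\epsilon))N}$ then have total probability at most $e^{-\epsilon N}$. By Borel–Cantelli, almost surely
$$
\pi(\mathcal B(S,Ce^{-N}))\ge e^{-(D+O(\epsilon))N}
$$
for all large $N$. Letting $\epsilon\to0$ proves the first bound in (a).

For the second bound, classify each atypical past by $k=\max\{\kappa,\lceil N/\log(1/\theta)\rceil\}$ and its last $k$ symbols. By Proposition 1, these classes also have diameter $O(r)$. They add at most
$$
\log2+C\,\mathbb E[k;\text{ atypical}]=o(N)
$$
to the entropy of the classification, since $\mathbb E\kappa<\infty$ and the atypical probability tends to zero. That entropy bounds $C_\mu(Cr)$ from above. This completes the proof of (a). ∎

## VII. Limits of Compression

The lower bound estimates how often two pasts give nearly equal forecasts, averaged over $t$. This is the energy method for self-affine measures [19, 20]. For nonlinear maps it meets a known obstacle [21]: changing a parameter also changes the contractions that act on its effect.

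We avoid the obstacle by varying a single small block, placed where the two pasts first separate. The block alters the jet of one past and leaves their shared contraction exactly unchanged. All constants in Subsections A–C are uniform in $t$.

### A. Close Returns

Call an orbit *$L$-separated* if $\operatorname{dist}(x_i,x_j)\ge L^{-4}$ for all $0\le i<j\le L$.

**Lemma 3.** *For each $t$, almost every past is $L$-separated for all large $L$.*

*Proof.* For each inverse branch $f$ of $\Phi_t^k$, the map $x\mapsto x-f(x)$ is bi-Lipschitz with constants $1\pm\theta$. So the points of the unit cube with $\operatorname{dist}(x,f(x))<r$ on the torus have volume at most $Cr^n$.

Summing over branches with (1) and bounded distortion gives $\mu\{y:\operatorname{dist}(y,\Phi_t^ky)<r\}\le Cr^n$, uniformly in $k\ge1$. Separation therefore fails with probability at most $CL^{2-4n}$, which is summable. ∎

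### B. Perturbing a Single Past

We label pasts in a way that does not depend on $t$. Choose representatives $z_1,\dots,z_q$ of $\mathbb Z^n$ modulo its image under the integer matrix induced by $\Phi$. Given $x_0=x\in[0,1)^n$ and an *address* $\omega\in\{1,\dots,q\}^L$, define
$$
w_j=\Phi^{-1}(x_{j-1}+z_{\omega_j}),\qquad x_j=u_t(w_j).
$$
Modulo $\mathbb Z^n$, this lists all backward orbits of $\Phi_t$ of length $L$. Write $W(\omega)$ for the weight in (1), $\omega_{|k}$ for a prefix, and $Z(\omega)=J\Lambda_L$. Primes refer to a second address $\omega'$. Put
$$
\Omega(A,r)=\prod_i\min\{1,r/\alpha_i(A)\}.
$$

**Lemma 4.** *Fix $K$, let $L$ be large, and put $p=\lceil5\log_2L\rceil$. Let $\omega\ne\omega'$ have longest common prefix of length $k$. Freeze all blocks except one block $P_{p,c}$. Suppose that, for some value of this block, both orbits are $L$-separated and $c$ is a level-$p$ center nearest to $w'_{k+1}$. Then:*

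*(i) $A_k$ and $W(\omega_{|k})$ do not depend on the block. Each of $W(\omega)$ and $W(\omega')$ varies by at most a factor $2$.*

*(ii) For every $r>0$, the probability over the block satisfies*
$$
\Pr\{|Z(\omega)-Z(\omega')|\le3r\}\le e^{C(\log L)^2}\,\Omega(A_k,r).
$$

*Proof.* First take the value of the block in the hypothesis. The point $x'_{k+1}$ is at distance at least $L^{-4}$ from the other points of its own orbit. For $1\le j\le L$ with $j\ne k+1$, applying $\Phi_t$ gives
$$
\operatorname{dist}(x'_{k+1},x_j)\ge C^{-1}\operatorname{dist}(x_k,x_{j-1})\ge C^{-1}L^{-4}.
$$
Also $x'_{k+1}$ and $x_{k+1}$ are distinct preimages of $x_k$, so their distance is at least $C^{-1}$. Since $u_t$ is bi-Lipschitz, $w=w'_{k+1}$ is at distance at least $C^{-1}L^{-4}$ from every other $w_j$ and $w'_j$.

The block is supported within $CL^{-5}$ of $w$. Varying it changes $u_t$ by $o(L^{-10})$ in $C^1$. By contraction, all orbit points move by $o(L^{-10})$ and the log-weights change by $o(1)$.

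Thus, for every value of the block, all the other $w_j$ and $w'_j$ stay outside its support. By induction along the orbit, the entire $\omega$-orbit, the derivatives along it, and the point $w$ are independent of the block. This proves (i).

For (ii), the truncated form of (2) gives
$$
Z(\omega')-Z(\omega)=A_k(Y'-Y),
$$
where $Y$ and $Y'$ are the jets of the two tails starting at $x_k$. Both are bounded, and $Y$ is independent of the block. We claim that $Y'$ has density at most $e^{C(\log L)^2}$.

Let $\varphi$ be the log-Jacobian of the inverse branch with address $\omega'_{k+2}\cdots\omega'_L$, computed with the block set to zero. Because the later $w'_j$ avoid the support, $\varphi$ is the true log-Jacobian near $x'_{k+1}$ for every value of the block. The chain rule then shows that $Y'$ is a fixed affine image of the nonconstant part $X$ of the degree-$K$ Taylor polynomial at $w$ of
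$$
\varphi\circ u_t+\log\det Du_t .
$$
The linear part of this affine map is composition with a branch of $\Phi^{-1}$, so it has bounded inverse.

Let $u^{(0)},\dots,u^{(K+1)}$ be the homogeneous Taylor terms of $u_t$ at $w$. Near $w$ the cutoff $\psi$ equals $1$. Conditioned on its coefficients of degree above $K+1$, the block determines these terms through a unipotent affine map scaled by $a2^{-p^2}$. Their joint density is therefore at most $e^{Cp^2}$.

The terms lie in a product of balls of fixed radii, with $\|u^{(1)}-I\|\le1/2$. It thus suffices to bound the density of $X$ by a constant when they are independent and uniform on these balls. For $1\le m\le K$, the part of $X$ of degree $m$ is
$$
X^{(m)}=\operatorname{div}\big((u^{(1)})^{-1}u^{(m+1)}\big)+\text{a function of }u^{(0)},\dots,u^{(m)}.
$$
Divergence maps homogeneous vector fields of degree $m+1$ onto homogeneous polynomials of degree $m$. Hence $X^{(m)}$ has a uniformly bounded conditional density given $u^{(0)},\dots,u^{(m)}$. These terms determine $X^{(1)},\dots,X^{(m-1)}$, so multiplying the conditional bounds proves the claim.

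Finally, in a singular basis for $A_k$, the set $\{Y':|Y'|\le C,\ |A_k(Y'-Y)|\le3r\}$ lies in a box of volume at most $C\,\Omega(A_k,r)$. ∎

### C. Counting Coincidences

Set $r=e^{-N}$ and $L=\lceil2N/\log(1/\theta)\rceil$. Given $K$ and $s>0$, call an address *good* if its orbit is $L$-separated and
$$
W(\omega_{|k})\,\Omega(A_k,r)\le r^s\qquad(0\le k\le L). \tag{8}
$$
Define
$$
Q_N(t,x)=\sum_{\omega,\omega'\ \mathrm{good}}W(\omega)W(\omega')\,\mathbf 1\{|Z(\omega)-Z(\omega')|\le3r\}.
$$

**Lemma 5.** *For almost every $t$, the following holds for every $K$ and all rational $s,\epsilon>0$. For all large $N$,*
$$
\int Q_N(t,x)\,dx\le e^{-(s-\epsilon)N}.
$$

*Proof.* For large $N$ we have $\|A_L\|\le C\theta^L\le r$. So (8) at $k=L$ gives $W(\omega)\le r^s$, and the diagonal terms contribute at most $Cr^s$.

Sort the other pairs by their common prefix length $k$ and by a center $c$ nearest to $w'_{k+1}$. For fixed $(k,c)$, integrate over $P_{p,c}$ first. Let a superscript $0$ mean that this block is set to zero. By Lemma 4, a pair contributes at most
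$$
4e^{C(\log L)^2}\,W^0(\omega)W^0(\omega')\,\Omega(A_k^0,r),
$$
and it contributes nothing unless $W^0(\omega_{|k})\,\Omega(A^0_k,r)\le r^s$.

Summing $W^0(\omega')$ over addresses with the given prefix yields at most $CW^0(\omega_{|k})$. Summing next over $\omega$ gives at most $Ce^{C(\log L)^2}r^s$. There are $L$ values of $k$ and at most $(2L^5)^n$ centers. Hence $\mathbb E\,Q_N\le e^{o(N)}r^s$, uniformly in $x$. Markov's inequality and Borel–Cantelli finish the proof. ∎

Goodness is typical when $s<D$. Fix $t$, and take $K$ large enough that $\chi^K$ includes $\chi_1,\dots,\chi_{\ell+1}$. By the ergodic theorem and Lemma 2, almost every past satisfies
$$
-\log\big[W(\omega_{|k})\,\Omega(A_k,r)\big]=hk+\sum_i(N-k\chi_i^K)_++o(N),
$$
uniformly for $k\le L$. By (7), the right side is at least $DN+o(N)$. With Lemma 3, this shows that almost every past is good for all large $N$.

### D. Reading Jets from Forecasts

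**Lemma 6.** *Fix $K$, $\gamma$, and $\epsilon>0$, and let $N$ be large. Suppose two pasts have the same $x_0$, and both their sets $E$ contain the ball of radius $1/N$ about $0$. If their causal states satisfy $d_\gamma\le e^{-(1+\epsilon)N}$, then $|J\Lambda-J\Lambda'|\le e^{-N}$.*

*Proof.* On that ball the densities are $e^\Lambda/I$ and $e^{\Lambda'}/I'$, with $C^{-1}N^{-n}\le I,I'\le C$. Their difference $f$ has every fixed $C^m$ norm at most $CN^n$.

Put $R=e^{-\epsilon_1N}$, with $\epsilon_1>0$ chosen below. Choose $M\ge K$ with $M\epsilon_1\ge1+\epsilon$, and let $P$ be the degree-$M$ Taylor polynomial of $f$. Write $V_R$ for the ball of radius $R$. Scaling and equivalence of norms on polynomials give
$$
|V_{2R}|\,R\sup_{V_{2R}}|\nabla P|\le C_M\|P\|_{L^1(V_R)},
$$
where we may take $C_M\ge1$.

Take the least $m$ with $R_0\theta^m\le R/(2C_M)$, so that $m\le C\epsilon_1N+C$. Each cylinder $\mathsf C$ of length $m$ that meets $V_R$ lies in $V_{2R}$ and satisfies
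$$
\int_{\mathsf C}|P|\le\Big|\int_{\mathsf C}P\Big|+|\mathsf C|\,\frac{R}{2C_M}\sup_{V_{2R}}|\nabla P| .
$$
Sum over these cylinders and absorb the last term on the left. Since $\sum_{\mathsf C}|\int_{\mathsf C}f|\le\gamma^{-m}d_\gamma$, we obtain
$$
\|P\|_{L^1(V_R)}\le2\gamma^{-m}d_\gamma+CN^nR^{M+1+n}.
$$

The coefficients of $P$ of degree at most $K$ are bounded by $CR^{-K-n}\|P\|_{L^1(V_R)}$. For small enough $\epsilon_1$, this is at most $CN^ne^{-(1+\epsilon/2)N}$. Now use the identity
$$
e^\Lambda-e^{\Lambda'}=I\,\big(f-f(0)e^{\Lambda'}\big).
$$
Taking the logarithm is Lipschitz on bounded sets of jets with constant term $1$, and the lemma follows. ∎

### E. From Pasts to Causal States

Fix $t$ as in Lemma 5, an admissible $B$, and $\gamma$. Take rational $s<D$ and $\epsilon>0$, and take $K$ as in Subsection C.

Since $\Phi_t$ is one-to-one on cells, $b$ and $x_0=x$ determine the Level A past $\mathbf x(b,x)$. The pair $(b,x)$ has law $\eta_b(x)\,dx\,\nu(db)$. Conditioning on $x$ shows that, for any measurable set $\mathcal Q$ of pairs of pasts,
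$$
\iiint\eta_b(x)\eta_{b'}(x)\,\mathbf 1_{\mathcal Q}\big(\mathbf x(b,x),\mathbf x(b',x)\big)\,dx\,\nu(db)\,\nu(db')
=\int\rho(x)^2(\hat\mu_x\times\hat\mu_x)(\mathcal Q)\,dx. \tag{9}
$$

Call $x$ *usable* for $b$ if $\mathbf x(b,x)$ is good and its set $E$ contains the ball of radius $1/N$. Call $b$ *$N$-regular* if:

1. Its usable points have $\eta_b$-probability at least $9/10$.
2. $\eta_b$ is within $1/40$ in $L^1$ of its Lebesgue averages over cylinders of length $\lceil\sqrt N\rceil$.

By dominated convergence and martingale convergence, almost every $b$ is $N$-regular for all large $N$.

Let $b,b'$ be $N$-regular, with $d_\gamma(S(b),S(b'))\le e^{-(1+\epsilon)N}$. For large $N$, condition 2 gives $\|\eta_b-\eta_{b'}\|_{L^1}\le1/10$. So $\min(\eta_b,\eta_{b'})$ has integral at least $3/4$ over the points usable for both. By Cauchy–Schwarz, $\eta_b\eta_{b'}$ has integral at least $1/2$ there.

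At each such point, Lemma 6 gives $|Z(\omega)-Z(\omega')|\le r+C\theta^L\le3r$. Combining (9), (1), and Lemma 5, for large $N$ we get
$$
(\nu\times\nu)\big\{b,b'\ N\text{-regular},\ d_\gamma\le e^{-(1+\epsilon)N}\big\}\le C\int Q_N\,dx\le Ce^{-(s-\epsilon)N}.
$$

Restrict $\nu$ to the pasts that are regular for all $N\ge N_0$, and let $\pi_0$ be its image under $S$. The last estimate gives
$$
\iint d_\gamma(S,S')^{-s'}\,d\pi_0(S)\,d\pi_0(S')<\infty\qquad\text{for }0<s'<\frac{s-\epsilon}{1+\epsilon}.
$$
Almost every $S$ then satisfies $\pi_0(\mathcal B(S,r))\le C(S)r^{s'}$ for all $r$. So $\pi_0$ gives zero mass to sets of Hausdorff dimension below $s'$. Letting $N_0\to\infty$, $\epsilon\to0$, and $s\uparrow D$, we find that $\pi$ gives zero mass to every set of Hausdorff dimension below $D$.

Now fix $d<D$, and consider the states $S$ with $\pi(\mathcal B(S,r))\ge r^d$ for arbitrarily small $r$. The covering lemma for metric spaces [22, Theorem 1.2] provides disjoint such balls, of arbitrarily small radii $r_i$, whose fivefold enlargements cover this set. Since $\sum r_i^d\le1$, the set has Hausdorff dimension at most $d$ and is therefore null.

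Thus the lower local dimension of $\pi$ is at least $D$ almost everywhere. Fatou's lemma gives $\liminf C_\mu(r)/\log(1/r)\ge D$. Together with (a), this proves (b). ∎

### F. No Two Pasts Alike

Choose $K$ with $q^2\theta^{\dim\mathcal J_K}<1$, and fix $x$ and $k$. Suppose two pasts over $x$ split after $k$ steps, are both $L$-separated for all large $L$, and have equal jets $J\Lambda$. Then $|Z(\omega)-Z(\omega')|\le C\theta^L$ for all large $L$.

By Lemma 4 and a union bound over addresses and centers, the probability that such a pair of addresses exists at length $L$ is at most
$$
C_k\,q^{2L}(2L^5)^n\,e^{C(\log L)^2}\,\theta^{L\dim\mathcal J_K}\longrightarrow0 .
$$
Here $C_k$ accounts for the bound on $A_k^{-1}$. By Fubini's theorem, for almost every $t$ and almost every $x$, distinct eventually separated pasts over $x$ have distinct jets.

Fix such a $t$. Discard a null set of $b$ so that, for $\eta_b$-almost every $x$, both Proposition 1 and Lemma 3 apply to $\mathbf x(b,x)$. If $S(b)=S(b')$, then $\eta_b=\eta_{b'}$, and we can choose a point $x$ that is typical for both. By (4), the two functions $\Lambda$ agree near $0$. Hence $\mathbf x(b,x)=\mathbf x(b',x)$, and so $b=b'$. This proves (c). ∎

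### G. Recap

The Koopman lattice sets the rates at which the Taylor coefficients of a forecast are forgotten, and the entropy sets the rate at which new pasts appear. Their balance gives the upper bound. Separated pasts can be perturbed independently, so for almost every map no further saving occurs.

## VIII. A Statistical Mechanics of Memory

In this section the map is typical in the sense of the theorem, so $d_\mu=D$.

### A. How Large Is Level B?

Separating the first-order terms in (6) gives
$$
F(\tau)=\sum_{i=1}^n\max\{1,\tau\lambda_i\}+\sum_{m_1+\dots+m_n\ge2}(1-\tau\,\mathbf m\cdot\lambda)_+ . \tag{10}
$$
The second sum vanishes at $\tau=1/(2\lambda_1)$. Therefore
$$
n\ \le\ d_\mu\ \le\ \sum_{i=1}^n\max\Big\{1,\frac{\lambda_i}{2\lambda_1}\Big\}.
$$
If $\lambda_n\le2\lambda_1$, the two bounds agree and $d_\mu=n$. This includes all typical circle maps. If $\lambda_n>2\lambda_1$, then at every $\tau$ either $\tau\lambda_n>1$ or $2\tau\lambda_1<1$. Hence $d_\mu>n$.

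For the opening example, measure rates in units of $\log2$. The exponents of $(2x,32y)$ are $1$ and $5$, and its lattice begins $1,2,3,4$. Since $h=6=1+2+3$, we get $D=3$. Invariant cone fields keep the exponents of nearby maps close to these values, and $D$ is continuous in the exponents. So typical nearby maps have $d_\mu$ close to $3$.

The three modes are the slope, curvature, and third derivative of the log-density along the slow direction. Replacing $32$ by $2^{j(j+1)/2-1}$, with $j\ge2$, gives $D=j$. The emergent dimension of a two-dimensional system can therefore be arbitrarily large.

### B. Thermodynamic Limit

Let $n\to\infty$ along systems with bounded exponents. Suppose their empirical distributions converge to $\varrho$, and $\lambda_1\to\lambda_*>0$ with $\lambda_*$ in the support of $\varrho$. Then
$$
\frac{d_\mu}{n}\longrightarrow\int\max\Big\{1,\frac{\lambda}{2\lambda_*}\Big\}\,d\varrho(\lambda).
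$$

The upper bound was just shown. For the lower bound, suppose $\tau\le(1-\epsilon)/(2\lambda_*)$. A positive fraction of the exponents lie below $(1+\epsilon/2)\lambda_*$, so their pairwise sums contribute order $n^2$ to (10). This exceeds $F(1/(2\lambda_1))=O(n)$, and the minimizer must lie above that range. The first sum in (10) is nondecreasing in $\tau$, so letting $\epsilon\to0$ gives the limit.

Organization is thus extensive. Quadratic Koopman modes are so numerous that they pin the cutoff rate $\chi_{\ell+1}$ at $2\lambda_*$.

### C. Which Spectrum Matters?

By (c), the causal state determines the previous state and symbol, so the ambiguity rate of Ref. [6] vanishes. The theorem therefore establishes the analogue of the formula conjectured there for these infinite-dimensional predictors. It makes no claim about finite hidden Markov chains.

Part (c) also determines the spectrum of the causal-state transition operator $M$ on $L^2(\pi)$. Identify this space with $L^2(\nu)$. Then $M=V^*$, where $V$ is the Koopman isometry of the map that deletes the latest symbol.

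Since $h>0$, the isometry $V$ is not onto, so there is $\phi\ne0$ with $M\phi=0$. For every $|z|<1$, the orthogonal series $\sum_{k\ge0}z^kV^k\phi$ is an eigenfunction of $M$ with eigenvalue $z$. The spectrum of $M$ is thus the closed unit disk for every typical map. It cannot distinguish these systems, whereas the Lyapunov spectrum of the state update determines their dimension through (5).

## IX. Conclusion and Looking Forward

The statistical mechanics of emergence in Ref. [1] provides a closed dynamics at Level B. For expanding systems, we computed the size of that dynamics. Its states have the explicit form (4), their update is an affine Koopman map, and their typical dimension is the lattice formula (5). Closure typically merges no pasts. Compression appears only at finite resolution $r$, where the statistical complexity is $(D+o(1))\log(1/r)$.

The proof has definite limits. It requires uniform expansion and a generating observation, and the perturbations need not preserve locality of interactions. It applies unchanged to a dissipative system observed through an expanding factor with the same Level B statistics, such as a solenoid observed through its angle.

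General attractors and nongenerating observations remain open. For hyperbolic attractors, the position and shape of the unstable leaf should add stable exponents to the lattice. Whether Level B forecasts detect all of those modes is the natural next question.
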